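\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb R^2_+}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tw}{\widetilde\omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Existence and stability of Sadovskii vortices:\\ a short proof by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Choi, Jeong, Sim and Woo proved that, for every $1<p\le\infty$, the maximizers of the kinetic energy with prescribed impulse and $L^p$ norm form an orbitally stable set of touching vortex dipoles. We give a short proof of their full theorem, including the common speed, the uniform touching radius, the optimal regularity and the patch case.

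The main step is a localization inequality: every admissible vorticity keeps its energy in a box of size $R$, up to an error controlled by its energy deficit and by $1/R$. It is obtained by slicing along a vertical line and averaging over the position of the line, and it takes the place of the concentration--compactness principle. The Euler--Lagrange equation, with the values of both multipliers, follows from the equality case of H\"older's inequality. The stability of minimal-mass vortices and the estimate for their displacement are recovered as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Sadovskii Vortices}

Two vortices of opposite sign in an ideal planar fluid can travel together without changing shape, even when they are pressed against each other along their axis of symmetry. The Chaplygin--Lamb dipole \cite{Lamb} is an explicit example. An example with piecewise constant vorticity was computed by Sadovskii \cite{Sad71}, and the existence of such a patch was proved by Choi--Jeong--Sim \cite{CJS25} and by Huang--Tong \cite{HT25}. Abe, Choi, Jeong, Sim and Woo \cite{ACJSW} then placed the Chaplygin--Lamb dipole and a touching patch in one stable family of energy maximizers. Our purpose is to give a simpler proof of their result.

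The equations of motion are
\begin{equation}\label{eq:euler}
\partial_t\theta+v\cdot\nabla\theta=0,\qquad v=\nabla^\perp(-\Delta)^{-1}\theta,\qquad \nabla^\perp=(\partial_2,-\partial_1),
\end{equation}
understood in the weak sense on $\R^2$. We only consider vorticities that are odd in $x_2$, and we identify them with their restrictions to $\Hp=\{x_2>0\}$. The odd extension of $\omega$ is written $\tw$, and $x^*=(x_1,-x_2)$.

\begin{definition}[\cite{ACJSW}]
Let $\omega\ge0$ be bounded, with bounded support in $\Hp$. We call $\tw$ a \emph{Sadovskii vortex} with speed $W>0$ and touching radius $r>0$ if $\tw(x-Wte_1)$ solves \eqref{eq:euler} and $\supp\tw$ contains a disc of radius $r$ centered on the axis $\{x_2=0\}$.
\end{definition}

\subsection{Main Results}

Norms and integrals are taken over $\Hp$ unless another domain is shown. The Green function, the stream function and the kinetic energy are
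\[
G(x,y)=\frac1{2\pi}\log\frac{|x-y^*|}{|x-y|},\qquad
\calG[\omega](x)=\int G(x,y)\omega(y)\dd y,\qquad
E(\omega)=\frac12\int\calG[\omega]\,\omega\dd x.
\]
For $1<p\le\infty$ and $\mu,\sigma>0$, put
\[
\calK_{\mu,\sigma}=\{\omega\ge0:\ \|x_2\omega\|_1\le\mu,\ \|\omega\|_p\le\sigma\},\qquad
\calI_{\mu,\sigma}=\sup_{\calK_{\mu,\sigma}}E,
\]
and let $\calS_{\mu,\sigma}$ be the set of maximizers. It is invariant under horizontal translations. Three exponents will appear:
\begin{equation}\label{eq:exp}
\alpha=\frac{4p-4}{3p-2},\qquad \beta=2-\alpha=\frac{2p}{3p-2},\qquad
\gamma=\alpha+\frac\beta p=2-\frac\alpha2\in(1,2).
\end{equation}
For $p=\infty$ this means $\alpha=\gamma=4/3$ and $\beta=2/3$. By a \emph{solution} we mean the global Yudovich solution $\theta(t)$ of \eqref{eq:euler} with an initial datum $\theta_0$ that is nonnegative, bounded and of bounded support in $\Hp$.

\begin{theorem}[Sadovskii vortex family; {\cite[Theorems 1.2 and 6.1]{ACJSW}}]\label{thm:main}
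Let $1<p\le\infty$ and $\mu,\sigma>0$. The set $\calS_{\mu,\sigma}$ is nonempty, and its elements satisfy $\|x_2\omega\|_1=\mu$ and $\|\omega\|_p=\sigma$.
\begin{enumerate}
\item[(i)] \textbf{Existence.} For every $\omega\in\calS_{\mu,\sigma}$, the function $\tw$ is a Sadovskii vortex with speed $W=\alpha\calI_{\mu,\sigma}/\mu$ and a touching radius $r=r(p,\mu,\sigma)$.

\item[(ii)] \textbf{Regularity.} If $p=\infty$, every maximizer is a patch $\sigma\one_\Omega$. If $p<\infty$, write $1/(p-1)=m+a$ with an integer $m\ge0$ and $0<a\le1$. Then $\tw\in C^{m,a}(\R^2)$, and $\tw$ lies in no H\"older class of order greater than $m+a$.

\item[(iii)] \textbf{Stability.} Let $p<\infty$. For each $\varepsilon>0$ there is $\delta>0$ such that all solutions satisfy
\begin{multline*}
\inf_{\omega\in\calS_{\mu,\sigma}}\big\{\|\theta_0-\omega\|_p+\|x_2(\theta_0-\omega)\|_1\big\}\le\delta\\
\Longrightarrow\quad
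\sup_{t\in\R}\inf_{\omega\in\calS_{\mu,\sigma}}\big\{\|\theta(t)-\omega\|_p+\|x_2(\theta(t)-\omega)\|_1\big\}\le\varepsilon.
\end{multline*}
Let $p=\infty$. For each $q\in(1,\infty)$ and $\varepsilon>0$ there is $\delta>0$ such that all solutions satisfy
\[
\|(\theta_0-\sigma)_+\|_q+\inf_{\omega\in\calS_{\mu,\sigma}}\|x_2(\theta_0-\omega)\|_1\le\delta
\ \Longrightarrow\
\sup_{t\in\R}\inf_{\omega\in\calS_{\mu,\sigma}}\|x_2(\theta(t)-\omega)\|_1\le\varepsilon.
\]
\end{enumerate}
\end{theorem}

The companion theorem of \cite{ACJSW} requires only a few more lines. Let $\nu$ be the infimum of $\|\omega\|_1$ over $\calS_{\mu,\sigma}$, and let $\calS'_{\mu,\sigma}$ be the set of maximizers with $\|\omega\|_1=\nu$.

\begin{theorem}[Minimal-mass vortices; {\cite[Theorems 1.3, 6.3 and Lemma 6.6]{ACJSW}}]\label{thm:mass}
Take $q=p$ if $p<\infty$, and any $q\in(1,\infty)$ if $p=\infty$. The set $\calS'_{\mu,\sigma}$ is nonempty. Put
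\[
D(\theta)=\inf_{\omega\in\calS'_{\mu,\sigma}}\big\{\|\theta-\omega\|_1+\|\theta-\omega\|_q+\|x_2(\theta-\omega)\|_1\big\}.
\]
For each $\varepsilon>0$ there is $\delta>0$ such that every solution with $D(\theta_0)\le\delta$ satisfies, for all $t\in\R$,
\[
D(\theta(t))\le\varepsilon,\qquad
\left|\frac{\mathrm d}{\mathrm dt}\frac{\int x_1\theta(t)\dd x}{\|\theta_0\|_1}-W\right|\le C(p,\mu,\sigma)\,(1+\|\theta_0\|_\infty)\,\varepsilon.
\]
\end{theorem}

The version for patch data follows by taking $p=\infty$, $\sigma=1$ and $q=2$, because $\|\one_\Omega-\one_{\Omega'}\|_2^2=\|\one_\Omega-\one_{\Omega'}\|_1$.

\subsection{Key Ideas}

Take $\mu=\sigma=1$ and write $\calI=\calI_{1,1}$.

\medskip
\noindent\textbf{Slicing.}
Stability requires compactness of \emph{all} maximizing sequences. In \cite{ACJSW} this comes from Lions' lemma \cite{Lions}, after separate arguments against vanishing, dichotomy and escape in the vertical direction. We prove instead one inequality for a single function. After a horizontal translation, every $\omega\in\calK_{1,1}$ satisfies
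\begin{equation}\label{eq:loc}
\calI-E(\omega\one_{Q_R})\le C\Big(\calI-E(\omega)+\frac1R\Big)\quad\text{for all }R>0,\qquad Q_R=(-R,R)\times(0,R).
\end{equation}
To see why, cut $\omega$ along the line $x_1=s$. Since $\gamma>1$, the energy of the weaker piece is controlled by the deficit $\calI-E(\omega)$ and the interaction across the cut. The integral of this interaction over all $s\in\R$ is bounded, by the elementary inequality $|x-y|G\le G+x_2y_2$. Its average over $0<s<R$ is therefore $O(1/R)$. Given \eqref{eq:loc}, the direct method works as it does on a bounded domain.

\medskip
\noindent\textbf{Unconstrained variations.}
By scaling, a maximizer gives equality in $E(\omega)\le\calI\|x_2\omega\|_1^\alpha\|\omega\|_p^\beta$. We insert $\omega+t\eta$ with $\eta\ge0$ and use the triangle inequality. The outcome is a case of equality in H\"older's inequality, which is the Euler--Lagrange equation with the multipliers $\alpha\calI$ and $\beta\calI$. This one computation, valid also for $p=\infty$, replaces the constraint-preserving variations, the implicit function theorem and the Pohozaev identity of \cite[Sections 3 and 4.2]{ACJSW}.

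\subsection{Related Topics}\

\medskip
\noindent\textbf{Other constructions.}
The closest alternative to \cite{ACJSW} is the work of Huang and Tong \cite{HT26}. They minimize a scale-invariant quotient of the stream function, using Steiner symmetrization, and prove that their problem is dual to the one above. This yields the vortices, their multipliers and much of their geometry. Stability is not among their results, and symmetrization by itself does not control arbitrary maximizing sequences. Qin, Sim and Woo \cite{QSW} study the geometry of the maximizers, starting from Theorem~\ref{thm:main}. Dong \cite{Dong} treats a strip by concentration--compactness. We use no result from any of these papers.

\medskip
\noindent\textbf{Sources of the arguments.}
The variational problem, the role of $\gamma>1$, the truncation in the stability proof for $p=\infty$, and the minimal-mass class are due to \cite{ACJSW}. So is the deduction of touching from a velocity of at least $2W$ on the axis (see also \cite{CJS25}), although we obtain that bound from a Rellich identity. The passage from compactness to stability follows \cite{BNL13,AC22,ACJSW}.

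Slicing by a hyperplane and integrating over its position is the device used by Frank, Killip and Nam \cite{FKN} to prove \emph{nonexistence} of minimizers in the liquid drop model. Here we apply it to almost maximizers to obtain compactness. Differentiating a sharp scale-invariant inequality is a standard idea, as in Weinstein \cite{Wei83}, and \cite{HT26} uses it for the stream function. For $p=2$, the energy inequality was derived from the Hardy--Littlewood--Sobolev inequality in \cite{ACJ25}. The logarithmic bound in \eqref{eq:G2} below also appears in \cite{QSW}.

\subsection{Organization of the Paper}

Section~\ref{sec:var} contains the estimates for $G$ and $E$. Sections~\ref{sec:EL} and~\ref{sec:prop} describe the maximizers. Section~\ref{sec:cpt} proves \eqref{eq:loc} and compactness, and Section~\ref{sec:stab} completes the proofs of both theorems. Besides basic real and functional analysis, we use the following classical facts.

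\begin{enumerate}
\item[(A)] \emph{Hardy--Littlewood--Sobolev} \cite[Theorem 4.3]{LL}. For $0<\lambda<2$ and $2/\ell+\lambda/2=2$,
\[
\iint_{\R^2\times\R^2}\frac{|u(x)u(y)|}{|x-y|^\lambda}\dd x\dd y\le C_\lambda\|u\|_{L^\ell(\R^2)}^2.
\]

\item[(B)] \emph{Elliptic theory} \cite{GT}. If $u$ and $\Delta u$ are bounded in a disc $B_2\subset\R^2$, then
\[
\|u\|_{C^{1,1/2}(B_1)}\le C\|u\|_{W^{2,4}(B_1)}\le C'\big(\|u\|_{L^\infty(B_2)}+\|\Delta u\|_{L^\infty(B_2)}\big).
\]
If $\Delta u\in C^{j,1/2}_{\rm loc}$, then $u\in C^{j+2,1/2}_{\rm loc}$. The first and second derivatives of a $W^{2,4}_{\rm loc}$ function vanish a.e.\ on each of its level sets. We also use the strong maximum principle and Hopf's lemma for harmonic functions.

\item[(C)] \emph{Yudovich theory} \cite{Yud63}, \cite[Chapter 8]{MB}; see also \cite{BNL13}. A solution is transported by an area-preserving flow of $\Hp$ with bounded velocity. It conserves $E(\theta)$, $\|x_2\theta\|_1$ and the distribution function of $\theta$.
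\end{enumerate}

\section{Variational Principle}\label{sec:var}

From now on $C$ denotes a constant that depends only on $p$, and $p'\in[1,\infty)$ is the conjugate exponent.

\subsection{Stream Function Estimates}

Write $d=|x-y|$. Since $4\pi G=\log(1+4x_2y_2/d^2)$, we have
\begin{equation}\label{eq:G1}
0<G\le\frac{x_2y_2}{\pi d^2},\qquad G\le C\,\frac{(x_2y_2)^{\alpha/2}}{d^\alpha},\qquad d\,G\le G+x_2y_2.
\end{equation}
The last bound is trivial for $d\le1$ and follows from the first for $d>1$. Next, $|x-y^*|\le d+2\min\{x_2,y_2\}$ and $1+2y_2/d\le\max\{1,1/d\}(1+2y_2)$ give
\begin{equation}\label{eq:G2}
G\le\frac{x_2}{\pi d},\qquad 2\pi G\le\log_+\frac1d+2y_2.
\end{equation}
As $\log_+(1/|x|)\in L^{p'}(\R^2)$, there is $M=M(p)$ such that
\begin{equation}\label{eq:sup}
0\le\calG[\omega]\le M\qquad\text{for all }\omega\in\calK_{1,1}.
\end{equation}

\subsection{Kinetic Energy Estimates}

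The map $\omega\mapsto c\,\omega(\cdot/\lambda)$ multiplies $E(\omega)$, $\|x_2\omega\|_1$ and $\|\omega\|_p$ by $c^2\lambda^4$, $c\lambda^3$ and $c\lambda^{2/p}$. The last two factors can be given arbitrary positive values $\mu$ and $\sigma$, and then $c^2\lambda^4=\mu^\alpha\sigma^\beta$. Hence
\begin{equation}\label{eq:scale}
\calI_{\mu,\sigma}=\mu^\alpha\sigma^\beta\,\calI_{1,1}.
\end{equation}
The map $\theta(t,x)\mapsto c\,\theta(ct,x/\lambda)$ preserves \eqref{eq:euler} and multiplies speeds by $c\lambda=\mu^\alpha\sigma^\beta/\mu$. It is therefore enough to prove both theorems for $\mu=\sigma=1$. We do so and drop the subscripts.

\begin{lemma}\label{lem:energy}
We have $0<\calI<\infty$, and every $\omega\ge0$ with $\omega\in L^p$ and $x_2\omega\in L^1$ satisfies
\begin{equation}\label{eq:sharp}
E(\omega)\le\calI\,\|x_2\omega\|_1^\alpha\,\|\omega\|_p^\beta.
\end{equation}
In particular, $\|x_2\omega\|_1=\|\omega\|_p=1$ for $\omega\in\calS$. If $\omega\in\calK$ and $\Omega_1,\Omega_2$ are disjoint measurable sets, then
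\begin{equation}\label{eq:super}
\big(E(\omega\one_{\Omega_1})/\calI\big)^{1/\gamma}+\big(E(\omega\one_{\Omega_2})/\calI\big)^{1/\gamma}\le1.
\end{equation}
\end{lemma}

\begin{proof}
The second bound in \eqref{eq:G1}, fact (A) with $\lambda=\alpha$ and $\ell=2/\gamma$, and H\"older's inequality give
\[
E(\omega)\le C\|x_2^{\alpha/2}\omega\|_{2/\gamma}^2=C\|(x_2\omega)^{\alpha/2}\omega^{\beta/2}\|_{2/\gamma}^2\le C\|x_2\omega\|_1^\alpha\|\omega\|_p^\beta.
\]
So $\calI<\infty$. Also $\calI>0$ because $G>0$, and \eqref{eq:sharp} follows from \eqref{eq:scale}. For $p<\infty$, \eqref{eq:sharp} and the inequality of arithmetic and geometric means yield
\[
\big(E(\omega\one_{\Omega_i})/\calI\big)^{1/\gamma}\le\frac\alpha\gamma\int_{\Omega_i}x_2\omega\dd x+\frac{\beta}{p\gamma}\int_{\Omega_i}\omega^p\dd x.
\]
For $p=\infty$ the same holds without the last term. Summing over $i$ gives \eqref{eq:super}.
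\end{proof}

\section{Euler--Lagrange Equation}\label{sec:EL}

Set $W=\alpha\calI$ and $\kappa=\beta\calI$, and define
\[
f(s)=(s_+/\kappa)^{1/(p-1)}\quad(p<\infty),\qquad f(s)=\one_{\{s>0\}}\quad(p=\infty).
\]
In this section and the next we fix $\omega\in\calS$ and write $\psi=\calG[\omega]$ and $\Psi=\psi-Wx_2$.

\begin{lemma}\label{lem:EL}
We have $\omega=f(\Psi)$ a.e.\ in $\Hp$.
\end{lemma}

\begin{proof}
Let $\eta\ge0$ be bounded with bounded support. For $t>0$, \eqref{eq:sharp} gives
\[
\calI+t\int\psi\eta\dd x\le E(\omega+t\eta)\le\calI\,(1+t\|x_2\eta\|_1)^\alpha(1+t\|\eta\|_p)^\beta.
\]
Letting $t\downarrow0$ we obtain $\int\Psi\eta\dd x\le\kappa\|\eta\|_p$. By duality, $\|\Psi_+\|_{p'}\le\kappa$. Therefore
\[
\kappa=2\calI-W=\int\Psi\omega\dd x\le\int\Psi_+\omega\dd x\le\|\Psi_+\|_{p'}\|\omega\|_p\le\kappa,
\]
and equality holds throughout. For $p<\infty$, equality in H\"older's inequality means $\omega^p=(\Psi_+/\kappa)^{p'}$, which is the claim. For $p=\infty$, we get $\omega=0$ a.e.\ on $\{\Psi<0\}$ and $\omega=1$ a.e.\ on $\{\Psi>0\}$. On $\{\Psi=0\}$ we have $\omega=-\Delta\Psi=0$ a.e., by (B).
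\end{proof}

We use the representative $\omega=f(\Psi)$ from here on. By \eqref{eq:sup}, $\omega\le L:=f(M)$.

\section{Properties of Maximizers}\label{sec:prop}

\subsection{Compactness of Support}

\begin{lemma}\label{lem:wave}
The support of $\omega$ is bounded, $\tw(x-Wte_1)$ solves \eqref{eq:euler}, and
\begin{equation}\label{eq:speed}
\int\omega\,\partial_2\psi\dd x=W\|\omega\|_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=W/(4L)$. Use the first bound in \eqref{eq:G2} for $|x-y|<\rho$ and the first bound in \eqref{eq:G1} elsewhere:
\[
\frac{\psi(x)}{x_2}\le2L\rho+\frac1\pi\int_{|x-y|\ge\rho}\frac{y_2\omega(y)}{|x-y|^2}\dd y.
\]
The first term is $W/2$. The second tends to $0$ as $|x|\to\infty$, by dominated convergence. Thus $\Psi<0$ and $\omega=0$ for large $|x|$.

Extend $\psi$ and $\Psi$ oddly to $\R^2$, keeping their names. Then $\psi$ is the Newtonian potential of $\tw$, and $\int_{\R^2}\tw\dd x=0$. Together with (B), $|\psi|\le M$ and $|\tw|\le L$, this gives
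\begin{equation}\label{eq:C1}
\psi\in W^{2,4}_{\rm loc}(\R^2),\qquad\|\nabla\psi\|_{C^{0,1/2}(\R^2)}\le C,\qquad\nabla\psi=O(|x|^{-2})\ \text{ as }|x|\to\infty.
\end{equation}
Put $\Phi(x)=\int_0^{\Psi(x)}f(s)\dd s$ for $x_2\ge0$, and extend $\Phi$ evenly. This function is Lipschitz, has compact support, vanishes on the axis, and satisfies
\begin{equation}\label{eq:Phi}
\nabla\Phi=\tw\,\nabla\Psi\qquad\text{a.e.\ in }\R^2.
\end{equation}
With $v=\nabla^\perp\psi$, the field $\tw\,(v-We_1)=\nabla^\perp\Phi$ is divergence free. This is the equation for a wave of speed $W$. Integrating $\partial_2\Phi$ over $\Hp$ gives \eqref{eq:speed}.
\end{proof}

\subsection{Contact with the Symmetry Axis}

\begin{lemma}\label{lem:touch}
The set $\supp\tw$ contains a disc of radius $r=r(p)>0$ centered on the axis.
\end{lemma}

\begin{proof}
The horizontal velocity on the axis is
\[
h(x_1):=\partial_2\psi(x_1,0)=\frac1\pi\int\frac{y_2\,\omega(y)}{(x_1-y_1)^2+y_2^2}\dd y>0.
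\]
Consider $V=\partial_2\Psi\,\nabla\psi+(\Phi-\frac12|\nabla\psi|^2)e_2$. By \eqref{eq:C1} and \eqref{eq:Phi}, $V\in W^{1,4}_{\rm loc}$, $V=O(|x|^{-2})$, and
\[
\Div V=(\Delta\psi+\tw)\,\partial_2\Psi=0.
\]
On the axis, $V_2=\frac12h(h-2W)$. The divergence theorem on large half-discs gives
\[
\int_\R h\,(h-2W)\dd x_1=0,
\]
so $h(c)\ge2W$ for some $c\in\R$. By the H\"older bound in \eqref{eq:C1}, $\partial_2\Psi>0$ in the disc $B_r(ce_1)$, with $r$ depending only on $p$. Since $\Psi=0$ on the axis, $\Psi$ and hence $\omega$ are positive in the upper half of this disc.
\end{proof}

\subsection{Regularity of Maximizers}

For $s>0$, write $s=j+b$ with an integer $j\ge0$ and $0<b\le1$, and set $\Lambda^s=C^{j,b}_{\rm loc}(\R^2)$. These spaces decrease in $s$ and are closed under products.

\begin{lemma}\label{lem:reg}
Let $p<\infty$ and $\tau=1/(p-1)$. Then $\tw\in\Lambda^\tau$, and $\tw\notin\Lambda^s$ for all $s>\tau$.
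\end{lemma}

\begin{proof}
The function $g=\one_{\Hp}\Psi_+$ is Lipschitz on $\R^2$, and $\kappa^\tau\tw(x)=g(x)^\tau-g(x^*)^\tau$. Suppose that $\Psi\in\Lambda^t$ with $t>1$. We claim that $g^s\in\Lambda^{\min\{s,t\}}$ for every $s>0$. This is clear for $s\le1$. For $s>1$, the function $g^s$ is $C^1$ with $\nabla(g^s)=s\,g^{s-1}\nabla\Psi$, and the claim follows by induction on $\lceil s\rceil$. In particular, $\tw\in\Lambda^{\min\{\tau,t\}}$. By \eqref{eq:C1} we may start with $t=3/2$. As long as $t<\tau$, (B) allows us to replace $t$ by $t+2$. After finitely many steps we reach $\tw\in\Lambda^\tau$.

Let $z$ be a highest point of $\supp\omega$. Then $\Psi(z)=0$, and in $\{x_2>z_2\}$ the function $\Psi$ is harmonic, nonpositive and nonconstant. Hopf's lemma gives $\partial_2\Psi(z)<0$. Hence $t^{-\tau}\omega(z-te_2)$ has a positive limit as $t\downarrow0$. But $\omega$ vanishes in $\{x_2>z_2\}$, so $\tw\in\Lambda^s$ implies $\omega(z-te_2)=O(t^s)$ by Taylor's formula. This forces $s\le\tau$.
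\end{proof}

\section{Compactness of Maximizing Sequences}\label{sec:cpt}

\begin{lemma}[Localization]\label{lem:loc}
Every $\omega\in\calK$ has a horizontal translate that satisfies \eqref{eq:loc}.
\end{lemma}

\begin{proof}
Let $\delta=1-E(\omega)/\calI\ge0$. For $s\in\R$ define
\[
A(s)=\frac{E(\omega\one_{\{x_1<s\}})}{\calI},\quad
B(s)=\frac{E(\omega\one_{\{x_1>s\}})}{\calI},\quad
J(s)=\frac1{\calI}\iint_{x_1<s<y_1}G(x,y)\omega(x)\omega(y)\dd x\dd y.
\]
Then $A+B+J+\delta=1$. By Fubini's theorem and the last bound in \eqref{eq:G1},
\begin{equation}\label{eq:J}
\int_\R J(s)\dd s=\frac1{2\calI}\iint|x_1-y_1|\,G(x,y)\omega(x)\omega(y)\dd x\dd y\le\frac{2E(\omega)+\|x_2\omega\|_1^2}{2\calI}\le C.
\end{equation}

The functions $A$ and $B$ are continuous. The first increases from $0$ to $1-\delta$, and the second decreases from $1-\delta$ to $0$. Translate $\omega$ so that $A(0)=B(0)$. For $s\ge0$ we then have $B\le A\le1$, and \eqref{eq:super} gives $B^{1/\gamma}\le1/2$. With $k=2^{\gamma-1}>1$, it follows that
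\[
A+kB\le A^{1/\gamma}+B^{1/\gamma}\le1.
\]
Consequently,
\[
1-A=B+J+\delta\le\frac{1-A}k+J+\delta,\qquad\text{that is,}\qquad1-A(s)\le\frac k{k-1}\big(J(s)+\delta\big).
\]
Average over $0<s<R$. By \eqref{eq:J} and the monotonicity of $A$, we get $1-A(R)\le C(\delta+1/R)$. In the same way, $1-B(-R)\le C(\delta+1/R)$.

If a pair $(x,y)$ is not in $Q_R\times Q_R$, then one of its points lies in $\{x_1\ge R\}$, in $\{x_1\le-R\}$, or in $\{x_2\ge R\}$. Hence
\[
E(\omega)-E(\omega\one_{Q_R})\le\calI\big(1-A(R)\big)+\calI\big(1-B(-R)\big)+\int_{x_2\ge R}\calG[\omega]\,\omega\dd x.
\]
The last integral is at most $M/R$, by \eqref{eq:sup} and $\|x_2\omega\|_1\le1$. This proves \eqref{eq:loc}.
\end{proof}

To pass to strong convergence we use the identity
\begin{equation}\label{eq:abs}
\int w\,|\zeta-\omega|\dd x=\int w\zeta\dd x-\int w\omega\dd x+2\int w\,(\omega-\zeta)_+\dd x,\qquad w=1\ \text{ or }\ w=x_2.
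\end{equation}
If $\omega\in\calS$ and $\zeta\ge0$, the last integral is at most $\|(\omega-\zeta)_+\|_1\sup_{\supp\omega}w$, and this supremum is finite by Lemma~\ref{lem:wave}.

\begin{theorem}\label{thm:cpt}
Let $\zeta_n\ge0$ satisfy
\[
\limsup\|x_2\zeta_n\|_1\le1,\qquad\limsup\|\zeta_n\|_p\le1,\qquad\liminf E(\zeta_n)\ge\calI.
\]
Then, along a subsequence and after horizontal translations, there is $\omega\in\calS$ such that
\begin{equation}\label{eq:conv}
\|(\omega-\zeta_n)_+\|_1\to0,\qquad\|x_2(\zeta_n-\omega)\|_1\to0,\qquad\text{and, if $p<\infty$,}\quad\|\zeta_n-\omega\|_p\to0.
\end{equation}
In particular, $\calS\ne\emptyset$.
\end{theorem}

\begin{proof}
Dividing $\zeta_n$ by constants that tend to $1$, we may assume $\zeta_n\in\calK$. Translate each $\zeta_n$ as in Lemma~\ref{lem:loc}. A subsequence converges weakly in $L^p$ (weakly-$*$ if $p=\infty$) to some $\omega\in\calK$.

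Fix $Q=Q_R$. By \eqref{eq:G2}, $G(x,\cdot)\in L^{p'}(Q)$, so $\calG[\zeta_n\one_Q]\to\calG[\omega\one_Q]$ pointwise. By \eqref{eq:sup}, the convergence also holds in $L^{p'}(Q)$. Therefore
\[
E(\omega)\ge E(\omega\one_Q)=\lim E(\zeta_n\one_Q)\ge\calI-C/R.
\]
Letting $R\to\infty$ shows that $\omega\in\calS$. Thus $\|\omega\|_p=\|x_2\omega\|_1=1$, and $\omega$ has bounded support.

If $p<\infty$, uniform convexity gives $\zeta_n\to\omega$ in $L^p$, hence $(\omega-\zeta_n)_+\to0$ in $L^1$. If $p=\infty$, then $\omega=\one_\Omega$ with $\Omega$ bounded, and $\|(\omega-\zeta_n)_+\|_1=\int_\Omega(1-\zeta_n)\dd x\to0$. In both cases, \eqref{eq:abs} with $w=x_2$ gives $\|x_2(\zeta_n-\omega)\|_1\to0$.
\end{proof}

\section{Existence and Stability of Sadovskii Vortices}\label{sec:stab}

\subsection{Sadovskii Vortices}

For bounded $\eta$ with bounded support, integration by parts gives $2E(\eta)=\|\nabla\calG[\eta]\|_2^2$. So $\sqrt E$ satisfies the triangle inequality on such functions.

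\begin{lemma}\label{lem:dyn}
Let $\theta_n$ be solutions, $t_n\in\R$ and $\omega_n\in\calS$, with $\|x_2(\theta_n(0)-\omega_n)\|_1\to0$. If $p<\infty$, assume that $\|\theta_n(0)-\omega_n\|_p\to0$. If $p=\infty$, assume that $\|(\theta_n(0)-1)_+\|_q\to0$ for some $q\in(1,\infty)$. Then the conclusion of Theorem~\ref{thm:cpt} holds for $\zeta_n=\theta_n(t_n)$.
\end{lemma}

\begin{proof}
The function $\eta_n=(\omega_n-\theta_n(0))_+$ satisfies $\|\eta_n\|_p\le1$ and $\|x_2\eta_n\|_1\to0$, so $E(\eta_n)\to0$ by \eqref{eq:sharp}. Since $\omega_n\le\theta_n(0)+\eta_n$ and $G>0$,
\[
\sqrt{\calI}\le\sqrt{E(\theta_n(0))}+\sqrt{E(\eta_n)}.
\]
By (C), we obtain $\liminf E(\zeta_n)\ge\calI$ and $\|x_2\zeta_n\|_1\to1$. If $p<\infty$, then also $\|\zeta_n\|_p\to1$, and Theorem~\ref{thm:cpt} applies.

If $p=\infty$, write $\zeta_n=\min\{\zeta_n,1\}+(\zeta_n-1)_+$. The second term has bounded impulse, and it tends to $0$ in $L^q$ by (C). Its energy tends to $0$, by \eqref{eq:sharp} with $q$ in place of $p$. By the triangle inequality, Theorem~\ref{thm:cpt} applies to $\min\{\zeta_n,1\}$. The limit $\omega$ satisfies $(\omega-\zeta_n)_+=(\omega-\min\{\zeta_n,1\})_+\to0$ in $L^1$. Now \eqref{eq:abs} gives $\|x_2(\zeta_n-\omega)\|_1\to0$.
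\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Maximizers exist by Theorem~\ref{thm:cpt} and saturate both constraints by Lemma~\ref{lem:energy}. Part (i) follows from Lemmas~\ref{lem:wave} and~\ref{lem:touch}. Part (ii) follows from Lemmas~\ref{lem:EL} and~\ref{lem:reg}, since $\tw$ has compact support.

If (iii) failed, there would be $\theta_n$, $t_n$ and $\omega_n$ as in Lemma~\ref{lem:dyn} such that $\theta_n(t_n)$ stays at distance more than $\varepsilon$ from $\calS$ in the stated norm. Since $\calS$ is invariant under horizontal translations, this contradicts \eqref{eq:conv}.
\end{proof}

\subsection{Minimal-Mass Vortices and Horizontal Displacement}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Suppose that \eqref{eq:conv} holds and $\|\zeta_n\|_1\to\nu$. Then \eqref{eq:abs} with $w=1$ gives $\|\zeta_n-\omega\|_1\to\nu-\|\omega\|_1\le0$. Hence
\begin{equation}\label{eq:L1}
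\omega\in\calS'\qquad\text{and}\qquad\|\zeta_n-\omega\|_1\to0.
\end{equation}
Applied to a sequence in $\calS$ whose masses tend to $\nu$, this shows that $\calS'\ne\emptyset$ and $\nu>0$.

Next let $\theta_n$ be solutions with $D(\theta_n(0))\to0$, let $t_n\in\R$, and put $\zeta_n=\theta_n(t_n)$. Lemma~\ref{lem:dyn} applies, and $\|\zeta_n\|_1\to\nu$ by (C). So \eqref{eq:conv} and \eqref{eq:L1} hold along a subsequence, after translations. For $p=\infty$ we also have
\[
\|\zeta_n-\omega\|_q\le\|(\zeta_n-1)_+\|_q+\|\zeta_n-\omega\|_1^{1/q}\to0,
\]
because $|\min\{\zeta_n,1\}-\omega|\le\min\{1,|\zeta_n-\omega|\}$. Thus $D(\zeta_n)\to0$ along a subsequence, and stability follows by contradiction as before.

Finally, take $\delta\le\nu/2$, so that $\nu/2\le\|\theta_0\|_1\le3\nu/2$. By \eqref{eq:euler},
\[
\frac{\mathrm d}{\mathrm dt}\int x_1\theta(t)\dd x=T(\theta(t)),\qquad T(\theta):=\iint\partial_{x_2}G(x,y)\,\theta(x)\theta(y)\dd x\dd y.
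\]
For $\omega\in\calS'$ we have $T(\omega)=W\|\omega\|_1$ by \eqref{eq:speed}, as well as $\|\omega\|_1=\nu$ and $\omega\le L$. Since $|\partial_{x_2}G|\le1/(\pi|x-y|)$,
\[
|T(\theta)-T(\omega)|\le C\big(\|\theta\|_1+\|\theta\|_\infty+\nu+L\big)\|\theta-\omega\|_1.
\]
It follows that $\big|T(\theta(t))-W\|\theta_0\|_1\big|\le C(1+\|\theta_0\|_\infty)\|\theta(t)-\omega\|_1$. Take the infimum over $\omega\in\calS'$ and divide by $\|\theta_0\|_1$.
\end{proof}

\end{document}
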